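\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2cm,2cm}]{geometry}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{eqcond}{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}{\end{enumerate}}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\Rw}{\Rightarrow}
\newcommand{\Di}{\Diamond}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\fst}{fst}
\DeclareMathOperator{\snd}{snd}
\newcommand{\LK}{\mathbf{K}}
\newcommand{\LT}{\mathbf{T}}
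\newcommand{\Kfour}{\mathbf{K4}}
\newcommand{\Sfour}{\mathbf{S4}}
\newcommand{\Sfive}{\mathbf{S5}}
\newcommand{\Den}{\mathbf{Den}}
\newcommand{\dead}{\mathsf{end}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\calC}{\mathcal{C}}

\title{The product of modal logics is not associative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the product of modal logics is not associative, although it is induced by an associative tensor product of relations. In fact, $(\LK\times\LK)\times(\LK\times\LK)$ is recursively enumerable, whereas $((\LK\times\LK)\times\LK)\times\LK$ is many-one equivalent to validity in full second-order logic. For factors among $\LK$, $\LT$, $\Kfour$, $\Sfour$ and $\Sfive$, we determine which bracketings give the same logic and which are recursively enumerable. The same jump in complexity occurs with three unimodal factors, one of them being the logic of dense frames.
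\end{abstract}

\maketitle

\section*{Introduction}

This paper grew out of the last section of \citep{HN13}, where Hofmann and Nora study the monoidal structure which the Cartesian product induces on categories of relations. We take two points from their work:
\begin{itemize}
\item Kripke frames and descriptive frames are the endomorphisms in two Kleisli categories, those of the powerset monad and of the Vietoris monad, and each of these categories is dual to a category of Boolean algebras with maps preserving (all, respectively finite) suprema;
\item in the second duality, the product $R\otimes S$ of relations corresponds to a tensor product of algebras, whose elements are the finite unions of rectangles.
\end{itemize}

In modal logic this monoidal structure appears as the product of frames: relations $R$ on $W$ and $S$ on $V$ give the two relations $R\otimes 1$ and $1\otimes S$ on $W\times V$. The product $L_1\times L_2$ of two logics is the logic of all products of their Kripke frames. This construction goes back to \citep{Seg73} and \citep{She78} and is central to many-dimensional modal logic (see \citep{GS98}, \citep{GKWZ03} and \citep{Kur07}). The product of frames is associative, and it is a basic question of the subject whether the product of logics is associative too. With descriptive frames in place of Kripke frames the answer is yes, since the logic of a tensor product of modal algebras depends only on the logics of the factors (see \citep{Has02} and \citep{GSS14}). For Kripke frames we are not aware of an earlier answer. The difficulty is that $L_1\times L_2$ has frames which are not products. For two of the standard logics $\LK$, $\LT$, $\Kfour$, $\Sfour$, $\Sfive$ these additional frames are harmless, by \citep{GS98}. In dimension three they form a non-elementary class, as shown in \citep{Kur10} on the basis of \citep{HH09}; these two papers are the closest to ours.

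Our main observation is that a frame validates a product logic as soon as it looks like a product modulo every \emph{finite} partition, while one further factor can tell all its points apart. This gives short counterexamples to associativity (Examples \ref{ex:three} and \ref{ex:four}). We then use the quantification over partitions to force a model of set theory to contain all subsets of a given set. Consequently,
\[
 ((\LK\times\LK)\times\LK)\times\LK\qquad\text{and}\qquad(\Den\times\Sfive)\times\Sfive
\]
are many-one equivalent to validity in full second-order logic, although
\[
 (\LK\times\LK)\times(\LK\times\LK)\qquad\text{and}\qquad\Den\times(\Sfive\times\Sfive)
\]
are recursively enumerable; here $\Den$ is the logic of dense frames. That Kripke semantics can encode second-order logic was discovered by Thomason \citep{Tho75}, for the consequence relation and with axioms designed for the purpose. In our setting the factors are the usual logics, and the complexity comes from the position of the brackets alone. Finally, for any number of standard factors, we prove that every bracketing either gives the unbracketed product or has the complexity of second-order logic (Theorem \ref{thm:dichotomy}), and that two bracketings give the same logic precisely when they differ only inside subproducts of three factors (Theorem \ref{thm:equal}).

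\section{Products of frames and products of logics}

In this section we fix our notation and recall the known positive results. More information can be found in \citep{GKWZ03}.

An \df{$n$-frame} is a non-empty set $W$ with binary relations $R_1,\dots,R_n$, which interpret the modalities $\Di_i$ and $\Box_i$. We write $R_i[w]$ for the set of $R_i$-successors of $w$, and $R_iR_j[w]$ for the set of points reached from $w$ by an $R_i$-step followed by an $R_j$-step. For a non-empty set $A$, we denote the $1$-frame $(A,A\times A)$ by $A^\circ$. All logics are normal. We write $\Fr(L)$ for the class of frames validating $L$, and $\Log\calC$ for the set of formulas valid in all members of $\calC$. We call $\LK$, $\LT$, $\Kfour$, $\Sfour$ and $\Sfive$ the \df{standard logics}. The frames of $\Den=\LK+(\Di p\to\Di\Di p)$ are the \df{dense} ones, that is, those with $R[w]\subseteq RR[w]$ for all $w$.

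\begin{definition}
The \df{product} of frames $(W,R_1,\dots,R_m)$ and $(V,S_1,\dots,S_n)$ is the $(m+n)$-frame on $W\times V$ with the relations $R_i\otimes 1$ and $1\otimes S_j$; the former moves the first coordinate along $R_i$ and fixes the second, and the latter is defined symmetrically. The \df{product} of logics $L_1,\dots,L_n$ is
\[
 L_1\times\dots\times L_n=\Log\{F_1\times\dots\times F_n\mid F_i\in\Fr(L_i)\},
\]
written as $L^n$ if all factors are equal to $L$. A \df{bracketed product} $\Lambda$ of unimodal logics $L_1,\dots,L_n$ is formed from these logics, in this order, by binary products only. The index sets of its subproducts, including the singletons and $\{1,\dots,n\}$, are its \df{blocks}, and $\Lambda_B$ denotes the subproduct belonging to the block $B$.
\end{definition}

\begin{remark}\label{rem:basic}
The product of logics is monotone and contains each of its factors. A product of frames for the factors is a frame for the product, hence every bracketed product is contained in the unbracketed one. For $i\neq j$, every product of unimodal logics, bracketed or not, contains $\Di_i\Di_jp\leftrightarrow\Di_j\Di_ip$ and $\Di_i\Box_jp\to\Box_j\Di_ip$. Therefore its frames satisfy
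\begin{align*}
 R_iR_j[w]&=R_jR_i[w] &&\text{(commutativity),}\\
 R_j[s]\cap R_i[s']&\neq\varnothing\quad\text{for all $s\in R_i[w]$ and $s'\in R_j[w]$} &&\text{(confluence).}
\end{align*}
\end{remark}

\begin{theorem}[{\citep{GS98}, see also \citep[Section 5.1]{GKWZ03}}]\label{thm:GS}
Let $L_1$ and $L_2$ be standard logics. A $2$-frame validates $L_1\times L_2$ if and only if it is commutative and confluent and its two reducts validate $L_1$ and $L_2$. Every countable such frame which is generated by one point is the image, under a bounded morphism, of a product $F_1\times F_2$ with $F_i\in\Fr(L_i)$.
\end{theorem}

\begin{corollary}\label{cor:positive}
For standard logics $L_1,\dots,L_4$,
\begin{gather*}
 (L_1\times L_2)\times L_3=L_1\times L_2\times L_3=L_1\times(L_2\times L_3),\\
 (L_1\times L_2)\times(L_3\times L_4)=L_1\times L_2\times L_3\times L_4.
\end{gather*}
Every unbracketed product of standard logics is recursively enumerable, and so is $\Den\times(L_2\times L_3)$.
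\end{corollary}
\begin{proof}
A valuation on $F\times G$ can be viewed as a two-sorted first-order structure, with a binary relation for each propositional variable, and similarly for more factors. By Theorem \ref{thm:GS}, in all these products each factor ranges over the models of a first-order sentence. This gives recursive enumerability. By the L\"owenheim--Skolem theorem, a formula outside one of the displayed bracketed products fails in some $F\times G$ with $F$ and $G$ countable, and we may assume that both are generated by one point. Pulling the valuation back along the bounded morphisms of Theorem \ref{thm:GS}, we see that the formula lies outside the unbracketed product.
\end{proof}

To obtain other frames, we weaken the notion of bounded morphism in the manner familiar from filtrations. An equivalence relation has \df{finite index} if it has finitely many classes.

\begin{lemma}\label{lem:approx}
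Let $\calC$ be a class of $n$-frames and let $F=(W,R_1,\dots,R_n)$. Assume that, for every equivalence relation $\approx$ of finite index on $W$, there exist $(W',R'_1,\dots,R'_n)$ in $\calC$ and a surjection $\kappa:W'\to W$ so that, for all $w\in W'$ and all $i$, the sets $\kappa[R'_i[w]]$ and $R_i[\kappa(w)]$ meet the same classes of $\approx$. Then $F$ validates $\Log\calC$.
\end{lemma}
\begin{proof}
Given $\varphi\in\Log\calC$ and a valuation on $F$, let $\approx$ be agreement on all subformulas of $\varphi$, and pull the valuation back along the corresponding $\kappa$. By induction, a subformula of $\varphi$ is true at $w$ if and only if it is true at $\kappa(w)$; the hypothesis is precisely what the step for $\Di_i$ requires. Since $\kappa$ is surjective, $\varphi$ is true everywhere in $F$.
\end{proof}

From now on, when a $2$-frame or a $3$-frame $F$ is multiplied by a $1$-frame $G$, we give the relation and the modalities of $G$ the index $0$.

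\section{Two families of frames}

Here we construct frames for $\Den\times\Sfive$ and for $\Sfive^3$. In both cases, a real product would have to contain a certain identity relation, and our frame contains only approximations to it.

For the first family, let $\pi:U\to A$ be a surjection between non-empty sets, let $J\subseteq I$ be sets, and let $h_j:U\to A$ ($j\in J$) be surjections. With two new symbols $r$ and $z$, we define a $2$-frame $D(\pi,I,h)$ on
\[
 ((\{r\}\cup I)\times U)\cup(\{z\}\times A).
\]
Two points are $R_2$-related if they have the same first coordinate, and
\begin{align*}
 R_1[(r,u)]&=\{(z,\pi(u))\}\cup(I\times\{u\}), & R_1[(z,a)]&=\varnothing,\\
 R_1[(j,u)]&=\{(j,u),(z,h_j(u))\}\quad(j\in J), & R_1[(i,u)]&=\{(i,u)\}\quad(i\in I\setminus J).
\end{align*}

\begin{proposition}\label{prop:dense}
Assume that, for every equivalence relation $\sim$ of finite index on $A$, there is some $j\in J$ with $h_j(u)\sim\pi(u)$ for all $u\in U$. Then $D(\pi,I,h)$ validates $\Den\times\Sfive$.
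\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:approx}. Given $\approx$, choose $j_0\in J$ with $(z,h_{j_0}(u))\approx(z,\pi(u))$ for all $u$. Put $z_{j_0}=z$ and take a new point $z_j$ for every other $j\in J$. Let $H$ be the $1$-frame on $\{r\}\cup I\cup\{z_j\mid j\in J\}$ with the arrows
\[
 r\to z,\qquad r\to i,\qquad i\to i,\qquad j\to z_j\qquad(i\in I,\ j\in J).
\]
It is dense: $r\to z$ factors through $j_0$, and every other arrow has a reflexive end point. Define $\kappa$ on $H\times U^\circ$ as the identity on $(\{r\}\cup I)\times U$, and by $\kappa(z,u)=(z,\pi(u))$ and $\kappa(z_j,u)=(z,h_j(u))$ for $j\neq j_0$. This map is surjective, and it sends each $R_2$-class onto an $R_2$-class since $\pi$ and the $h_j$ are surjective. It also sends the $R_1$-successors of $w$ onto those of $\kappa(w)$, except that for $w=(j_0,u)$ it gives $(z,\pi(u))$ in place of the equivalent point $(z,h_{j_0}(u))$.
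\end{proof}

Put $\dead=\Box_1\bot$. For a string of boxes $\Box$, let $\delta(\Box)$ be the formula
\[
 \Di_1\dead\wedge\Box(\Box_1p\vee\Box_1q)\to
 \Di_1\Bigl(\Di_1\dead\wedge\Box\bigl((p\wedge\Di_1(\dead\wedge p))\vee(q\wedge\Di_1(\dead\wedge q))\bigr)\Bigr).
\]

\begin{lemma}\label{lem:delta}
The formula $\delta(\Box_2)$ belongs to $\Den\times\LK$, and $\delta(\Box_2\Box_0)$ belongs to $\Den\times L$ for every bimodal logic $L$ with modalities $\Box_2$ and $\Box_0$.
\end{lemma}
\begin{proof}
Assume that the antecedent holds at $(r,g)$ in $H\times G$, with $H$ dense. Then $r$ has a successor $z$ without successors, and $r\to w\to z$ for some $w$. For every $g'$ accessible from $g$ via $\Box$, one of $p$ and $q$ holds at both $(w,g')$ and $(z,g')$. Hence $w$ witnesses the consequent.
\end{proof}

\begin{example}\label{ex:three}
Let $U=A=\mathbb{N}$, let $\pi$ be the identity, and let $(h_j)_{j\in J}$ list all transpositions, with $I=J$. By Proposition \ref{prop:dense}, $F=D(\pi,I,h)$ validates $\Den\times\Sfive$. In $F\times\mathbb{N}^\circ$, let $p$ be true at $((s,n),g)$ if and only if $n=g$, and let $q$ be its complement. The antecedent of $\delta(\Box_2\Box_0)$ holds at $((r,0),0)$. The consequent fails: for every $j$ there is some $n$ with $h_j(n)\neq n$, and then $((j,n),n)$ satisfies neither $q$ nor $\Di_1(\dead\wedge p)$. Therefore
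\[
 (\Den\times L_2)\times L_3\neq\Den\times(L_2\times L_3)
\]
for all unimodal logics $L_2,L_3\subseteq\Sfive$.
\end{example}

We turn to the second family. Let $A$ be an infinite set, and let $S$ consist of $0$, $1$ and a new symbol $\dot a$ for each $a\in A$. Put $A_0=A_1=A$ and $A_{\dot a}=\{a\}$. For $s\in S$ and $t\in\{0,1\}$, a relation $\rho\subseteq A_s\times A$ is \df{$(s,t)$-admissible} if it projects onto both $A_s$ and $A$ and, in the case $s=t=0$, is a finite union of rectangles. Thus in this one case we allow only elements of the tensor product $PA\otimes PA$ of \citep{HN13}, which excludes the identity relation $\Delta$. The $3$-frame $F_A$ has as points all
\[
 (s,a,\rho,b,t)\qquad\text{with $\rho$ $(s,t)$-admissible and }(a,b)\in\rho.
\]
Two points are $R_1$-related if they agree in $(b,t)$, $R_2$-related if they agree in $(s,a)$, and $R_3$-related if they agree in $(s,\rho,t)$. We name the equivalence classes by these data.

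\begin{proposition}\label{prop:FA}
The frame $F_A$ validates $\Sfive^3$.
\end{proposition}
\begin{proof}
Let $\approx$ be of finite index on $F_A$. For $a,a'\in A$, put $a\sim a'$ if the $R_2$-classes $(0,a)$ and $(0,a')$ meet the same classes of $\approx$, and so do the $R_1$-classes $(a,0)$ and $(a',0)$. Then $\sim$ has finite index. Call a map with domain $A$ \emph{even} if each element of its codomain has $|A|$ preimages, and put
\begin{gather*}
 U_1=\{(s,u)\mid s\in S,\ u:A\to A_s\text{ even}\},\\
 U_2=\{(t,v)\mid t\in\{0,1\},\ v:A\to A\text{ even}\},\qquad U_3=A^3.
\end{gather*}
For $w=((s,u),(t,v),(c,a,b))$, let $\rho=\{(u(c'),v(c'))\mid c'\in A\}$. If $\rho$ is $(s,t)$-admissible, put $\kappa(w)=(s,u(c),\rho,v(c),t)$. Otherwise $s=t=0$, the closure $\rho^+$ of $\rho$ under $\sim$ in both coordinates is admissible, and we put
\[
 \kappa(w)=\begin{cases}
 (0,a,\rho^+,b,0) & \text{if $a\sim u(c)$ and $b\sim v(c)$,}\\
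 (0,u(c),\rho^+,v(c),0) & \text{else.}
 \end{cases}
\]
We check the conditions of Lemma \ref{lem:approx} for $\kappa:U_1^\circ\times U_2^\circ\times U_3^\circ\to F_A$. As $(c,a,b)$ varies, $\kappa(w)$ runs through exactly the $R_3$-class $(s,\rho,t)$, respectively $(0,\rho^+,0)$.

Now let $(t,v)$ vary. Each value of $\kappa$ lies in the $R_2$-class $(s,u(c))$ or, if $s=0$, in a class $(0,a')$ with $a'\sim u(c)$. All these classes meet the same classes of $\approx$, so it suffices to show that every point $(s,u(c),\rho',b',t')$ of $F_A$ is a value. Split each fibre $u^{-1}(a')$ into pieces of cardinality $|A|$ indexed by the non-empty set $\rho'[a']$, in such a way that $c$ lies in a piece with index $b'$. Let $v'$ send each piece to its index. Then $v'$ is even because $\rho'$ projects onto $A$, the joint range of $u$ and $v'$ is $\rho'$, and $v'(c)=b'$. Hence $(t',v')$ gives the required point. This also shows that $\kappa$ is surjective. The argument for $R_1$ is symmetric.
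\end{proof}

Let $d=d_{01}\vee d_{11}\vee d_{10}$, and let $\beta$ be the conjunction of
\begin{gather*}
 \Di_1\Di_2d_{11},\qquad \Box_2(\Di_1d_{11}\to\Di_1d_{01}),\qquad \Box_1(\Di_2d_{11}\to\Di_2d_{10}),\\
 \Box_1(\Di_2d_{01}\to\Box_2e_1),\qquad \Box_2(\Di_1d_{10}\to\Box_1e_2).
\end{gather*}
For a string of boxes $\Box$, let $\gamma(\Box)$ be the formula
\begin{multline*}
 \beta\wedge\Box_1\Box(\Di_2p\to\Box_2p)\wedge\Box_2\Box(\Di_1q\to\Box_1q)\wedge\Box_1\Box_2(d\to\Box(p\leftrightarrow q))\\
 \to\Di_1\Di_2(e_1\wedge e_2\wedge\Box(p\leftrightarrow q)).
\end{multline*}

\begin{lemma}\label{lem:gamma}
The formula $\gamma(\Box_3)$ belongs to $\LK^3$, and $\gamma(\Box_3\Box_0)$ belongs to $\LK^4$.
\end{lemma}
\begin{proof}
Assume that the antecedent of $\gamma(\Box_3)$ holds at a point $(r_1,r_2,r_3)$ of a product. By $\beta$, there are successors $u_0,u_1$ of $r_1$ and $v_0,v_1$ of $r_2$ so that $d_{st}$ holds at $(u_s,v_t,r_3)$ for $(s,t)\neq(0,0)$, and $e_1\wedge e_2$ holds at $(u_0,v_0,r_3)$. Let $c$ be a successor of $r_3$. The truth value $p_s$ of $p$ at $(u_s,v_t,c)$ does not depend on $t$, and the truth value $q_t$ of $q$ there does not depend on $s$. We obtain $p_0=q_1=p_1=q_0$, which proves the consequent. For the second claim, regard the last two factors as one $1$-frame with the composite relation.
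\end{proof}

\begin{example}\label{ex:four}
In $F_A\times A^\circ$, let $d_{ij}$ be true at $((s,a,\rho,b,t),g)$ if $(s,\rho,t)=(i,\Delta,j)$, let $e_1$ be true if $s=0$, and let $e_2$ be true if $t=0$. Then $\beta$ holds everywhere, because $\Delta$ is $(i,j)$-admissible for $(i,j)\neq(0,0)$. Let $p$ be true if $a=g$ and $q$ if $b=g$. The antecedent of $\gamma(\Box_3\Box_0)$ holds everywhere, and its consequent would require a $(0,0)$-admissible relation contained in $\Delta$. Hence $\gamma(\Box_3\Box_0)\notin\Sfive^3\times\Sfive$. By Corollary \ref{cor:positive},
\[
 ((L\times L)\times L)\times L\neq(L\times L)\times(L\times L)
\]
for every standard logic $L$.
\end{example}

\section{Second-order sentences and modal formulas}

This section prepares the reduction of second-order logic. We first replace a second-order sentence by a first-order sentence together with an approximation property, and then translate first-order sentences into modal formulas.

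Second-order logic always has its full semantics here. Let $\sigma$ be a second-order sentence. Since we ask whether $\sigma$ is satisfiable, we may assume that it has no non-logical symbols and no function variables. For a set variable $D$, let $\sigma^D$ be the formula of set theory obtained by restricting the individual quantifiers to $D$, treating relation variables as set variables, and reading $R(x_1,\dots,x_k)$ as $\langle x_1,\dots,x_k\rangle\in R$. Tuples are iterated ordered pairs.

By \citep{Erd59}, there are finite graphs with arbitrarily large girth and chromatic number. Taking disjoint unions, one obtains:
\begin{itemize}
\item[(E)] for every $n\in\omega$ there is a graph on $\omega$, without cycles of length at most $n$, such that every function with finite range whose domain includes $\omega$ identifies two adjacent vertices.
\end{itemize}
We fix a finite conjunction $Z$ of theorems of ZFC. It includes (E), extensionality, and the existence of $\varnothing$, $\omega$, unordered pairs, binary unions and fibres of functions. It also states that $\omega$ is linearly ordered with least element $0$ and immediate successors $n\cup\{n\}$, and that every finite sequence can be prolonged by any given term.

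Besides $=$ and $\in$, we use binary relation symbols $\fst$, $\snd$ and $X$. Let $\theta_\sigma$ be the conjunction of $Z$ and the following statements:
\begin{itemize}
\item $\fst$ and $\snd$ are the graphs of the operations which send an ordered pair to its first, respectively second, component and fix all other sets;
\item there are sets $Y$ and $D$ such that $\omega\subseteq Y$, $Y$ is closed under ordered pairs, $\varnothing\neq D\subseteq Y$, $\sigma^D$ holds, and $X(x,y)$ holds if and only if $x$ is a function with domain $Y$ and finite range.
\end{itemize}
The second argument of $X$ is a dummy, and we omit it.

\begin{definition}
A model $\fA$ of $\theta_\sigma$, with universe $A$, is \df{ample} if for every subset $P\subseteq A$ there is some $x\in A$ with $X(x)$ such that
\[
 \fst(g)\in P\iff\snd(g)\in P\qquad\text{whenever }\fA\models g\in x.
\]
\end{definition}

\begin{proposition}\label{prop:ample}
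If $\sigma$ is satisfiable, then $\theta_\sigma$ holds in an expansion of $(V_\alpha,\in)$, for some limit ordinal $\alpha$. If $\theta_\sigma$ has an ample model, then $\sigma$ is satisfiable.
\end{proposition}
\begin{proof}
Let $\sigma$ be true in $D$. Choose a limit ordinal $\lambda$ with $D\subseteq V_\lambda$ and put $Y=V_\lambda$. By the reflection theorem, $Z$ holds in $V_\alpha$ for some limit ordinal $\alpha>\lambda$. Since $V_\alpha$ contains all relations on $D$, it satisfies $\sigma^D$.

Now let $\fA$ be ample. We identify each element of $\fA$ with the set of its members in the sense of $\fA$. If $x$ is chosen for $P$ as in the definition, then $y\in P\iff x(y)\in P$ for all $y\in Y$; hence $P\cap Y$ is a union of fibres of $x$.

Suppose that $\fA$ has a non-standard natural number $n$, and consider the graph given for $n$ by (E) in $\fA$. Seen from outside, this graph has no cycles, since a cycle of standard length would be coded in $\fA$. So it has a proper $2$-colouring. Let $P$ be one colour class. The corresponding $x$ identifies no two adjacent vertices, which contradicts (E). Hence all natural numbers of $\fA$ are standard, and every $x$ with $X(x)$ really has finitely many fibres. Consequently, every subset of $Y$ is a finite union of sets of $\fA$, and is therefore a set of $\fA$. Since $Y$ is closed under pairs, this applies to every relation on $D$. Thus $\sigma$ is true in $D$.
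\end{proof}

Note that, in the model $V_\alpha$, the predicate $X$ holds of \emph{all} functions $Y\to V_\alpha$ with finite range. The next lemma uses the pairing method of \citep{TG87}.

\begin{lemma}\label{lem:three}
From $\sigma$ one can compute a sentence equivalent to $\theta_\sigma$ which uses only the variables $v_0,v_1,v_2$, and in which every atomic formula has two distinct variables.
\end{lemma}
\begin{proof}
Let $\tau$ state that $\fst$ and $\snd$ are graphs of total operations and that for all $a,b$ there is some $c$ with $\fst(c)=a$ and $\snd(c)=b$. This needs three variables, and $\theta_\sigma$ implies $\tau$. Let $w_0,\dots,w_{k-1}$ be the variables of $\theta_\sigma$ and put $p_i=\fst\circ\snd^i$. In a model of $\tau$, every $k$-tuple has the form $(p_0(c),\dots,p_{k-1}(c))$. The graph of $p_i$, being a composite of binary relations, is definable with three variables. For each subformula $\psi$ we define a formula $\psi^*(c)$ which says that $\psi$ holds of this tuple: the translation commutes with the Boolean connectives, and
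\begin{align*}
 R(w_i,w_j)^*(c)&=\exists a\exists b\,(p_i(c)=a\wedge p_j(c)=b\wedge R(a,b)),\\
 (\exists w_i\psi)^*(c)&=\exists c'\,\Bigl(\psi^*(c')\wedge\bigwedge_{j\neq i}\exists a\,(p_j(c)=a\wedge p_j(c')=a)\Bigr).
\end{align*}
Three variables suffice if they are reused, and $\theta_\sigma$ is equivalent to $\tau\wedge\exists c\,\theta_\sigma^*(c)$. Finally, replace $R(v_i,v_i)$ by $\exists v_j(v_i=v_j\wedge R(v_i,v_j))$ with $j\neq i$.
\end{proof}

We now adapt the usual interpretation of three-variable logic in products (see \citep{Joh69} and \citep[Chapter 8]{GKWZ03}). Below, $(i,j,k)$ ranges over the permutations of $(0,1,2)$, and $R$ over the relation symbols including equality. Let $\theta'$ be the conjunction of the sentence of Lemma \ref{lem:three}, written without $\forall$, and the logically valid formulas
\begin{gather}
 R(v_i,v_j)\leftrightarrow\exists v_kR(v_i,v_j),\label{eq:binary}\\
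 (\exists v_j\ v_i=v_j)\wedge(v_i=v_j\leftrightarrow v_j=v_i),\label{eq:total}\\
 v_j=v_k\to(R(v_i,v_j)\leftrightarrow R(v_i,v_k))\wedge(R(v_j,v_i)\leftrightarrow R(v_k,v_i)).\label{eq:congr}
\end{gather}
For every atomic or existential subformula $\psi$ of $\theta'$ we take a propositional variable $[\psi]$, and we extend this notation to Boolean combinations. Let $\Theta_\sigma$ be the conjunction of $\Di_0\Di_1\Di_2\top$, of $\Box_0\Box_1\Box_2[\theta']$, and of
\begin{equation}\label{eq:exists}
 \Box_j\Box_k\bigl((\Di_i[\psi]\to\Box_i[\exists v_i\psi])\wedge(\Di_i[\exists v_i\psi]\to\Di_i[\psi])\bigr)
\end{equation}
for all subformulas $\exists v_i\psi$ of $\theta'$.

\begin{definition}
Let $F\in\Fr(\LK^2)$, let $G$ be a $1$-frame, and let $(r,o)$ be a point of $F\times G$ for which $Q=R_1R_2[r]$ is non-empty. A \df{chart} at $(r,o)$ with values in a set $A$ consists of a surjection $f_0:R_0[o]\to A$ and maps $f_1,f_2:Q\to A$ such that, for $\{i,j\}=\{1,2\}$ and $s\in R_j[r]$, the map $f_j$ is constant on $R_i[s]$ and $f_i$ sends $R_i[s]$ onto $A$. Given a structure $\fA$ on $A$, a valuation is \df{correct} for $\psi$ if, for all $t\in Q$ and $g\in R_0[o]$,
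\[
 [\psi]\text{ is true at }(t,g)\iff\fA\models\psi(f_0(g),f_1(t),f_2(t)).
\]
\end{definition}

\begin{lemma}\label{lem:chart}
Let $F\in\Fr(\LK^2)$, let $G$ be a $1$-frame, and fix a valuation on $F\times G$. Then $\Theta_\sigma$ is true at $(r,o)$ if and only if there are a model $\fA$ of $\theta_\sigma$ and a chart at $(r,o)$ with values in $\fA$ for which the valuation is correct for all subformulas of $\theta'$.
\end{lemma}
\begin{proof}
Given such a chart, the modality $\Di_i$ in \eqref{eq:exists} lets $f_i$ range over $\fA$ and fixes the other two values. Hence $\Theta_\sigma$ is true.

Assume now that $\Theta_\sigma$ is true at $(r,o)$. For $s_1\in R_1[r]$ and $s_2\in R_2[r]$, the set $R_2[s_1]\cap R_1[s_2]$ is non-empty by confluence. By commutativity, these sets cover $R_2[s_1]$ as $s_2$ varies, and $R_1[s_2]$ as $s_1$ varies. Choose an abelian group $M$ with surjections $c_{s_1s_2}:M\to R_2[s_1]\cap R_1[s_2]$. Put $U_0=R_0[o]$ and $U_i=R_i[r]\times M$ for $i=1,2$, and define
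\[
 h:U_1\times U_2\to Q,\qquad((s_1,m_1),(s_2,m_2))\mapsto c_{s_1s_2}(m_1+m_2).
\]
Then $h$ sends $\{(s_1,m_1)\}\times U_2$ onto $R_2[s_1]$ and $U_1\times\{(s_2,m_2)\}$ onto $R_1[s_2]$. Say that $\psi$ holds at $(u_0,u_1,u_2)$ if $[\psi]$ is true at $(h(u_1,u_2),u_0)$. Then $\theta'$ holds at all triples and, by \eqref{eq:exists}, $\exists v_i$ behaves as the quantifier over $U_i$.

Regard $U_0,U_1,U_2$ as disjoint sorts. By \eqref{eq:binary}, each symbol $R$ defines a relation between elements of different sorts. Let $E$ be the relation defined by the equality symbol. By \eqref{eq:total}, it is symmetric and joins every element to both other sorts. By \eqref{eq:congr}, it is transitive on triples of distinct sorts. If $u\,E\,v\,E\,u'\,E\,v'$ alternates between two sorts, choose $w$ of the third sort with $v\,E\,w$; we obtain successively $u\,E\,w$, $u'\,E\,w$, $v'\,E\,w$ and $u\,E\,v'$. Thus every path of length three can be shortened, and elements of different sorts in the same connected component of $E$ are $E$-related.

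Let $A$ be the set of components. By \eqref{eq:congr}, the truth value of $R(u,v)$ does not change when one entry is replaced by an element of its component belonging to the third sort. Such moves reach all six ordered pairs of sorts, and two moves replace an entry by any element of the same sort and component. Hence $R(u,v)$ depends only on the components of $u$ and $v$. This defines a structure $\fA$ on $A$ in which $E$ becomes equality. The projections $U_i\to A$ are surjective, so by induction a subformula of $\theta'$ holds at a triple if and only if it is true in $\fA$ of the three components. In particular $\fA\models\theta_\sigma$.

Let $f_0:U_0\to A$ be the projection. For $i=1,2$ and $t=h(u_1,u_2)$, let $f_i(t)$ be the component of $u_i$. It is determined by the set of those $g\in U_0$ for which $[v_i=v_0]$ is true at $(t,g)$, and so depends only on $t$. These maps form the required chart.
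\end{proof}

\section{Iterated products}

We now combine the two previous sections. The formula $\Theta_\sigma$ supplies a model of $\theta_\sigma$, and the validity of $\delta(\Box_2)$ or $\gamma(\Box_3)$ in the first factor makes this model ample. For three factors, let $\Psi_\sigma$ be the conjunction of $\Theta_\sigma$, $\Di_1\dead$ and
\begin{equation}\label{eq:Psi}
 \Box_1\Bigl(\Di_1\dead\to\Box_0\Di_2\bigl([X(v_1)]\wedge([v_0\in v_1]\to[\fst(v_0,v_2)]\wedge\Box_1(\dead\to[\snd(v_0,v_2)]))\bigr)\Bigr).
\end{equation}

\begin{proposition}\label{prop:Psi}
The following conditions on $\sigma$ are equivalent.
\begin{eqcond}
\item $\sigma$ is satisfiable.
\item $\Psi_\sigma$ is satisfiable in $F\times A^\circ$, for some $F\in\Fr(\Den\times\Sfive)$ and some set $A$.
\item $\Psi_\sigma$ is satisfiable in $F\times G$, for some $F\in\Fr(\Den\times\LK)$ and some $1$-frame $G$.
\end{eqcond}
\end{proposition}
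\begin{proof}
For (i)$\Rw$(ii), take $A=V_\alpha$ and $Y$ as in Proposition \ref{prop:ample}. Let $U=A\times\{0,1\}$, let $\pi$ be the first projection, let $I=A$, and let $J$ be the set of functions $x:Y\to A$ with finite range. Put $h_x(a,\epsilon)=x(a)$ if $a\in Y$ and $\epsilon=0$, and $h_x(a,\epsilon)=a$ otherwise. Each $h_x$ is surjective. Given $\sim$ of finite index on $A$, a choice of representatives defines some $x\in J$ with $x(y)\sim y$ for all $y\in Y$. By Proposition \ref{prop:dense}, $F=D(\pi,I,h)$ validates $\Den\times\Sfive$.

At any point $((r,u),o)$ of $F\times A^\circ$ we have a chart where $f_0$ is the identity and $(f_1,f_2)$ sends $(x,(a,\epsilon))$ to $(x,a)$ and $(z,a)$ to $(\varnothing,a)$. Under a correct valuation, $\Theta_\sigma$ and $\Di_1\dead$ are true at this point. An $R_1$-successor of $(r,u)$ satisfying $\Di_1\dead$ has the form $(x,u)$ with $x\in J$. For $g=\langle y,x(y)\rangle\in x$, the point $(x,(y,0))$ witnesses $\Di_2$ in \eqref{eq:Psi}, since its only successor satisfying $\dead$ is $(z,x(y))$. For $g\notin x$, the point $(x,u)$ itself is a witness.

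Clearly, (ii) implies (iii). For (iii)$\Rw$(i), let $\Psi_\sigma$ be true at $(r,o)$, and take $\fA$ and a chart as in Lemma \ref{lem:chart}. We show that $\fA$ is ample. Given $P\subseteq A$, interpret $p$ in $F$ as $\{t\in Q\mid f_2(t)\in P\}$ and $q$ as its complement in $Q$. The antecedent of $\delta(\Box_2)$ holds at $r$, because $f_2$ is constant on $R_1[s]$ for each $s\in R_2[r]$. By Lemma \ref{lem:delta}, there is some $w\in R_1[r]$ satisfying $\Di_1\dead$ such that every $t\in R_2[w]$ has an $R_1$-successor $t'\in Q$ which satisfies $\dead$ and
\[
 f_2(t)\in P\iff f_2(t')\in P.
\]
Let $x$ be the value of $f_1$ on $R_2[w]$. By \eqref{eq:Psi}, $X(x)$ holds. If $\fA\models f_0(g)\in x$, then \eqref{eq:Psi} gives some $t\in R_2[w]$ with $f_2(t)=\fst(f_0(g))$ and $f_2(t')=\snd(f_0(g))$. Since $f_0$ is surjective, $x$ is as required. By Proposition \ref{prop:ample}, $\sigma$ is satisfiable.
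\end{proof}

\begin{lemma}\label{lem:upper}
Every bracketed product of recursively enumerable logics is many-one reducible to second-order validity.
\end{lemma}
\begin{proof}
Every set of natural numbers defined by a $\Pi_2$-formula of set theory is many-one reducible to second-order validity (see \citep{Vaa01}). Recursively enumerable sets are of this kind. If $L$ and $L'$ are $\Pi_2$-definable, then $\varphi\notin L\times L'$ means
\[
 \exists F\exists G\,\bigl(F\times G\not\models\varphi\ \wedge\ \forall\psi\,(\psi\notin L\vee F\models\psi)\ \wedge\ \forall\psi\,(\psi\notin L'\vee G\models\psi)\bigr).
\]
This is $\Sigma_2$, since validity in a frame is $\Pi_1$ and $\Sigma_2$ is closed under quantifiers over natural numbers.
\end{proof}

\begin{theorem}\label{thm:three}
For standard logics $L_2$ and $L_3$, the logic $(\Den\times L_2)\times L_3$ is many-one equivalent to second-order validity, whereas $\Den\times(L_2\times L_3)$ is recursively enumerable.
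\end{theorem}
\begin{proof}
By Proposition \ref{prop:Psi} and monotonicity, $\sigma$ is unsatisfiable if and only if $\neg\Psi_\sigma$ belongs to $(\Den\times L_2)\times L_3$. The rest is Lemma \ref{lem:upper} and Corollary \ref{cor:positive}.
\end{proof}

For standard factors we use the frames $F_A$ instead. With new variables $k$ and $m$, let $\Phi_\sigma$ be the conjunction of
\begin{gather}
 \Di_3\top\wedge\Box_3\Theta_\sigma,\label{eq:planes}\\
 \Box_0\Di_1(k\wedge\Box_2\Box_3[v_1=v_0]),\label{eq:names}\\
 \Box_1\Bigl(\Di_0k\to\Box_0\bigwedge_R(\Di_2\Di_3[R(v_1,v_0)]\to\Box_2\Box_3[R(v_1,v_0)])\Bigr),\label{eq:rigid}\\
 \beta\wedge\Box_1\Box_2(d\to\Box_3\Box_0[v_1=v_2]),\label{eq:path}\\
 \Box_1\Box_2\bigl(e_1\wedge e_2\to\Di_3\Box_0([X(v_1)]\wedge([v_0\in v_1]\to m))\bigr),\label{eq:function}\\
 \Box_1\Box_2\Box_0\bigl(\Di_3m\to\Di_3([\fst(v_0,v_1)]\wedge[\snd(v_0,v_2)])\bigr).\label{eq:realised}
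\end{gather}
Here \eqref{eq:planes} provides a model of $\theta_\sigma$ at each $R_3$-successor, and \eqref{eq:names} and \eqref{eq:rigid} make these models coincide. The last two formulas say that each relation marked by $e_1\wedge e_2$ contains a function on $Y$ with finite range.

\begin{proposition}\label{prop:Phi}
The following conditions on $\sigma$ are equivalent.
\begin{eqcond}
\item $\sigma$ is satisfiable.
\item $\Phi_\sigma$ is satisfiable in $F_A\times A^\circ$, for some infinite set $A$.
\item $\Phi_\sigma$ is satisfiable in $F\times G$, for some $F\in\Fr(\LK^3)$ and some $1$-frame $G$.
\end{eqcond}
\end{proposition}
\begin{proof}
For (i)$\Rw$(ii), take again $A=V_\alpha$ and $Y$ as in Proposition \ref{prop:ample}. At the point $((s,a,\rho,b,t),g)$, let $[\psi]$ be true if $\psi(g,a,b)$ holds in $V_\alpha$, let $k$ be true if $s\notin\{0,1\}$, and let $m$ be true if $g=\langle a',b'\rangle$ for some $(a',b')\in\rho$. Interpret the variables of $\beta$ as in Example \ref{ex:four}. We claim that $\Phi_\sigma$ holds everywhere.

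Since the full relation $A_s\times A$ is always admissible, the coordinates $g,a,b$ form a chart at every point; this gives \eqref{eq:planes}. The relations $R_2$ and $R_3$ preserve $s$, and $s=\dot c$ forces $a=c$. This gives \eqref{eq:rigid}, and also \eqref{eq:names} by moving to a point with $s=\dot g$. Formula \eqref{eq:path} holds because $d$ implies $\rho=\Delta$, and \eqref{eq:realised} holds by the definition of $m$. For \eqref{eq:function}, let $\rho$ be $(0,0)$-admissible. Write it as a finite union of non-empty rectangles and choose one element in the right side of each. Since $\rho$ projects onto $A$, it contains a function $x:Y\to A$ which takes only the chosen values. Now $x\in A$, so there is a point $(0,x,\rho,b,0)$, and this point witnesses $\Di_3$.

By Proposition \ref{prop:FA}, (ii) implies (iii). For (iii)$\Rw$(i), let $\Phi_\sigma$ be true at $(r,o)$. For each $c$ in the non-empty set $R_3[r]$, Lemma \ref{lem:chart} provides a model $\fA_c$ of $\theta_\sigma$ and a chart $(f^c_0,f^c_1,f^c_2)$, with $f^c_1$ and $f^c_2$ defined on $Q_c=R_1R_2[c]$.

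We first compare these models. Given $g\in R_0[o]$, choose $s\in R_1[r]$ as in \eqref{eq:names}. The set $R_2R_3[s]$ meets every $Q_c$: by confluence there is a point in $R_3[s]\cap R_1[c]$, and it has an $R_2$-successor $t_c$ because $c$ has one. By \eqref{eq:names}, $f^c_1(t_c)=f^c_0(g)$. Hence, for every $g'\in R_0[o]$ and every relation symbol $R$ including equality,
\[
 \fA_c\models R(f^c_0(g),f^c_0(g'))\iff[R(v_1,v_0)]\text{ is true at }(t_c,g').
\]
By \eqref{eq:rigid}, the right hand side does not depend on $c$. We may therefore identify all $\fA_c$ with one model $\fA$ and all $f^c_0$ with one map $f_0$. For $i=1,2$, the value $f^c_i(t)$ is determined by $f_0$ and the truth values of $[v_i=v_0]$ at the points $(t,g)$. So the charts combine into maps $f_1,f_2$ on $Q=\bigcup_cQ_c$. By commutativity, $Q$ is the set of points reached from $r$ by one step along each of $R_1,R_2,R_3$, in any order.

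We now show that $\fA$ is ample. Let $P\subseteq A$. In $F$, interpret $p$ as $f_1^{-1}[P]$ and $q$ as $f_2^{-1}[P]$, and let a variable of $\beta$ be true at $w$ if it is true at $(w,o)$. The antecedent of $\gamma(\Box_3)$ holds at $r$: its first and last conjuncts follow from \eqref{eq:path}, and the other two from the constancy conditions of the charts. By Lemma \ref{lem:gamma}, there is some $w\in R_1R_2[r]$ such that $(w,o)$ satisfies $e_1\wedge e_2$ and
\[
 f_1(t)\in P\iff f_2(t)\in P\qquad\text{for all }t\in R_3[w].
\]
Take $t_0\in R_3[w]$ as in \eqref{eq:function} and put $x=f_1(t_0)$, so that $X(x)$ holds. If $\fA\models f_0(g)\in x$, then $m$ is true at $(t_0,g)$. By \eqref{eq:realised}, some $t\in R_3[w]$ has $f_1(t)=\fst(f_0(g))$ and $f_2(t)=\snd(f_0(g))$. Hence $x$ is as required, and $\sigma$ is satisfiable by Proposition \ref{prop:ample}.
\end{proof}

\begin{corollary}
Second-order validity is many-one reducible to $\Lambda\times L$ whenever $\LK^3\subseteq\Lambda\subseteq\Sfive^3$ and $\LK\subseteq L\subseteq\Sfive$.
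\end{corollary}

To treat arbitrary bracketings, we fill the unused dimensions with identity relations.

\begin{lemma}\label{lem:padding}
Let $\Lambda$ be a bracketed product of standard logics. Let $B$ be a block, let $i,j,k\in B$ be distinct, and let $l$ be an index outside $B$. Give the relations $R_1,R_2,R_3,R_0$ of $F_A\times A^\circ$ the indices $i,j,k,l$, and take the identity relation for all other indices. The resulting frame validates $\Lambda$.
\end{lemma}
\begin{proof}
Erasing the modalities with indices in $B\setminus\{i,j,k\}$ turns a formula of $\Sfive^{|B|}$ into one of $\Sfive^3$, as one sees by taking one-point factors. By Proposition \ref{prop:FA}, the frame $F_A$ with identity relations at these indices therefore validates $\Sfive^{|B|}\supseteq\Lambda_B$. To pass from a block to the next larger one, multiply by the product which has $A^\circ$ at the index $l$, if $l$ is among the new indices, and a reflexive point at every other new index. By Remark \ref{rem:basic}, each step yields a frame for the logic of the larger block.
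\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\Lambda$ be a bracketed product of standard logics $L_1,\dots,L_n$.
\begin{enumerate}
\item If every proper block has at most two elements, then $\Lambda=L_1\times\dots\times L_n$, and $\Lambda$ is recursively enumerable.
\item Otherwise $\Lambda$ is many-one equivalent to second-order validity. This is the case for every bracketing of five or more factors.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case $n\le 4$, and Corollary \ref{cor:positive} applies. In the second case, let $B$ be a minimal block with at least three elements. It is proper, so $\Lambda_B$ is multiplied in $\Lambda$ with some $\Lambda_{B'}$. Choose distinct $i,j,k\in B$ and $l\in B'$, and write $\Phi_\sigma$ with the indices $i,j,k,l$ in place of $1,2,3,0$. If $\sigma$ is satisfiable, then $\neg\Phi_\sigma\notin\Lambda$ by Proposition \ref{prop:Phi} and Lemma \ref{lem:padding}. By the first case, $\Lambda_B$ is an unbracketed product, and so the reducts of its frames to $i,j,k$ validate $\LK^3$. Hence, if $\sigma$ is unsatisfiable, Proposition \ref{prop:Phi} gives $\neg\Phi_\sigma\in\Lambda_{B\cup B'}\subseteq\Lambda$. The converse reduction is Lemma \ref{lem:upper}.
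\end{proof}

\begin{remark}
The logics in the second case have no recursive axiomatisation, and membership in them can be independent of ZFC. Indeed, there is a second-order sentence $\sigma$ which is satisfiable precisely if the continuum hypothesis fails. The formula $\neg\Phi_\sigma$ then belongs to $((\LK\times\LK)\times\LK)\times\LK$ if and only if the continuum hypothesis holds.
\end{remark}

It remains to compare the bracketings with one another.

\begin{theorem}\label{thm:equal}
Two bracketed products of the standard logics $L_1,\dots,L_n$ are equal if and only if they have the same blocks with at least three elements.
\end{theorem}
\begin{proof}
Assume that these blocks agree. We show by induction that each of them has the same logic in both products. For three elements this is Corollary \ref{cor:positive}. A larger block $B$ splits in the same way in both products. Indeed, if $B$ properly contains a block with at least three elements, then a maximal such block is one part and its complement is the other. If not, $B$ splits into two intervals of length two.

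For the converse, fix a bracketed product $\Lambda$ and four distinct indices $i,j,k,l$. Call one of them \emph{isolated} if some block contains the other three but not this one. The least block containing all four splits them either as $3+1$ or as $2+2$, so at most one is isolated. Let $\gamma_{ijkl}$ be $\gamma(\Box_3\Box_0)$ with $i,j,k,l$ in place of $1,2,3,0$. We claim that
\[
 \gamma_{ijkl}\notin\Lambda\iff\text{$k$ or $l$ is isolated.}
\]
If $l$ is isolated, Example \ref{ex:four} and Lemma \ref{lem:padding} refute $\gamma_{ijkl}$. The same applies to $k$, since $\Box_k$ and $\Box_l$ commute.

Otherwise, consider a product of frames for the two parts of the least block containing $i,j,k,l$. If the split is $2+2$, its reduct to these indices is a product of two frames for $\LK^2$, by Remark \ref{rem:basic} and Theorem \ref{thm:GS}. It validates $\LK^4$ by Corollary \ref{cor:positive}. If $i$ is isolated, then in the other factor $R_j$ is commutative and confluent with both $R_k$ and $R_l$, and hence with their composite. So $R_i$, $R_j$ and this composite form a frame for $\LK\times(\LK\times\LK)=\LK^3$. The case of $j$ is symmetric. In all these cases $\gamma_{ijkl}$ is valid by Lemma \ref{lem:gamma}. It therefore belongs to the logic of the block, and so to $\Lambda$. This proves the claim.

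It follows that $l$ is isolated if and only if neither $\gamma_{ijkl}$ nor $\gamma_{ikjl}$ belongs to $\Lambda$. Thus the logic $\Lambda$ determines the least block containing any three given indices. Every block with at least three elements arises in this way, from three indices which meet both of its parts.
\end{proof}

\end{document}
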